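\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\dst}{{2^*}}
\newcommand{\dsh}{{2^\sharp}}
\newcommand{\T}{\mathcal T}
\newcommand{\Rs}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[Clustering for a boundary Yamabe problem]{Clustering at non-umbilic points for a boundary Yamabe problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a linear perturbation of the problem of prescribing constant negative scalar curvature and constant positive boundary mean curvature on a compact manifold. Cruz-Bl\'azquez, Pistoia and Vaira showed that, if $4\le n\le 7$, any number of bubbles can cluster at a non-umbilic boundary point which is a non-degenerate minimum of the norm of the second fundamental form. We give a short, self-contained proof. It uses uncorrected bubbles and only the leading term of the reduced energy, and it applies to every $n\ge4$ and to every non-umbilic strict local minimum.
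\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n\ge3$ with boundary. The metric $u^{4/(n-2)}g$ has scalar curvature $K$ and boundary mean curvature $H$ exactly when $u>0$ solves
\begin{equation}\label{pb0}
\left\{\begin{aligned}
&-\frac{4(n-1)}{n-2}\Delta_gu+\mathcal S_gu=Ku^{\frac{n+2}{n-2}}&&\text{in }M,\\
&\frac2{n-2}\frac{\de u}{\de\nu}+h_gu=Hu^{\frac n{n-2}}&&\text{on }\de M,
\end{aligned}\right.
\end{equation}
where $\mathcal S_g$ and $h_g$ are the corresponding curvatures of $g$ and $\nu$ is the outer unit normal.

The regularity theory for \eqref{pb0} goes back to Cherrier \cite{C}. Existence when one of $K,H$ is zero and the other is constant was studied by Escobar \cite{E1,E2} and later, among others, by Marques \cite{M1,M2}. For constants $K>0$ and $H\in\R$ we refer to Han \& Li \cite{HL1,HL2} and to Chen, Ruan \& Sun \cite{CRS}. When $K<0$, Cruz-Bl\'azquez, Malchiodi \& Ruiz \cite{CMR} found that the problem is governed by
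\[
\mathfrak D_n:=\sqrt{n(n-1)}\,\frac H{\sqrt{|K|}} .
\]
Bubbles can form where $\mathfrak D_n>1$, and in dimension three the resulting blow-up points are isolated and simple.

To see what happens in higher dimensions, Cruz-Bl\'azquez, Pistoia \& Vaira \cite{CPV} took a background metric with $h_g=0$, as we do from now on, and considered for small $\e>0$ the problem
\begin{equation}\label{pb}
\left\{\begin{aligned}
&-\frac{4(n-1)}{n-2}\Delta_gu+\mathcal S_gu=Ku^{\frac{n+2}{n-2}}&&\text{in }M,\\
&\frac2{n-2}\frac{\de u}{\de\nu}+\e u=Hu^{\frac n{n-2}}&&\text{on }\de M.
\end{aligned}\right.
\end{equation}
They showed that it has non-isolated blow-up points if $4\le n\le7$. Our aim is to give a simpler proof of their theorem, in the following stronger form. We denote by $\pi$ the second fundamental form of $\de M$, which is trace-free, and by $d$ the distance in $M$.

\begin{theorem}\label{main}
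Suppose that
\begin{itemize}
\item[(i)] $n\ge4$ and $\mathcal S_g>0$;
\item[(ii)] $K<0$ and $H>0$ are constants with $\mathfrak D_n>1$;
\item[(iii)] $p\in\de M$ is a strict local minimum point of $\|\pi(\cdot)\|^2$, and $\pi(p)\ne0$.
\end{itemize}
Given $k\in\mathbb N$, there is $\e_k>0$ such that for every $\e\in(0,\e_k)$ problem \eqref{pb} has a positive solution $u_\e$ with $k$ peaks at points $p^1_\e,\dots,p^k_\e\in\de M$, all of which tend to $p$ as $\e\to0$.

More precisely, let $\mu=\e$ if $n\ge5$, and let $\mu\in(0,1/e)$ solve $\mu|\ln\mu|=\e$ if $n=4$. Then
\[
u_\e=\Big(\frac{4n(n-1)}{|K|}\Big)^{\frac{n-2}4}\sum_{j=1}^kW_{\delta_j,p^j_\e}+o(1)\quad\text{in }H^1(M),
\]
where $W_{\delta,\xi}$ is the bubble \eqref{bb}, the scales $\delta_j$ are comparable to $\mu$, and $d(p^i_\e,p^j_\e)/\mu\to\infty$ for $i\ne j$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{CPV} is the case in which $n\le7$ and the minimum is non-degenerate. That paper suggests that the bound on $n$ might be more than technical; Theorem \ref{main} shows that clusters exist without it. The construction in \cite{CPV} also gives the size and shape of the cluster. These are not part of the statement, and we do not compute them.
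\end{remark}

As in \cite{CPV}, we perform a Lyapunov--Schmidt reduction. For $n\ge5$, bubbles with scales $\delta_j$ of order $\e$ and centres $\xi_j$ have, up to a constant, a reduced energy of the type
\begin{equation}\label{leading}
\sum_j\big(\mathfrak c\,\e\delta_j-\mathfrak b\,\|\pi(\xi_j)\|^2\delta_j^2\big)-\mathfrak d\sum_{i<j}\frac{(\delta_i\delta_j)^{\frac{n-2}2}}{d(\xi_i,\xi_j)^{n-2}},\qquad \mathfrak b,\mathfrak c,\mathfrak d>0 .
\end{equation}
In \cite{CPV} the interaction is balanced against the Hessian of $\|\pi\|^2$. This requires an expansion beyond the order $\e^2$, and hence a corrected ansatz, pointwise estimates and explicit formulas for the correction, a computer-assisted calculation when $n=4$, and the bound $n\le7$. Three changes remove these steps.

First, we maximize the reduced energy over all configurations whose interaction is at most of order $\e^2$. Collisions and displacements from $p$ both lower \eqref{leading}, so the maximum is interior, and an error $o(\e^2)$ is harmless. This way of producing clusters was used by Kang \& Wei \cite{KW} for the nonlinear Schr\"odinger equation.

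Second, at this precision the ansatz can be a plain sum of bubbles. The correction serves only to evaluate the reduced energy. It comes from the Fredholm alternative, and only its energy norm is estimated.

Third, the value of $\mathfrak b$ is not needed. Rotation invariance forces the geometric term to be a multiple of $\|\pi\|^2$, and an explicit test function gives its sign. Test functions of this kind come from the existence theory at non-umbilic points \cite{HL2,M2,CRS}; see also Kim, Musso \& Wei \cite{KMW}.

From \cite{CPV} we take the equation of the correction, the identity \eqref{Lid}, and the idea of studying the linearized problem on a hyperbolic ball, which has spherical precedents in \cite{HL2,A}. No result of \cite{CPV} is assumed.

Blowing-up solutions of problems close to \eqref{pb} are constructed in \cite{GMP} for $K=0$, in \cite{CV} for non-constant curvatures and in \cite{V} for umbilic boundaries. For clusters on closed manifolds see \cite{DH,RV,TV,PV}.

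Section \ref{seclin} deals with the linearized problem and Section \ref{secblock} with a single bubble. Theorem \ref{main} is proved in Section \ref{secproof}. Two elementary estimates are deferred to the appendices.

We write $a\lesssim b$ if $|a|\le Cb$, and $a\asymp b$ if $a,b\ge0$ and $a\lesssim b\lesssim a$. Constants and $o(\cdot)$ terms, as $\e\to0$, are uniform in the scales and centres of the bubbles. We set $\dst=\frac{2n}{n-2}$, $\dsh=\frac{2(n-1)}{n-2}$, $x=(\tilde x,x_n)\in\R^n_+$, $\langle x\rangle=1+|x|$ and $B_r^+=\{|x|<r,\ x_n\ge0\}$. Repeated tensor indices run from $1$ to $n-1$. Finally, $\chi$ is a smooth radial cut-off, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\section{The linearized problem}\label{seclin}

Put $D=\mathfrak D_n>1$ and $s_g=\frac{n-2}{4(n-1)}\mathcal S_g$. After multiplying $u$ by a constant we may assume $K=-4n(n-1)$. Then \eqref{pb} reads
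\begin{equation}\label{pbn}
-\Delta_gu+s_gu+n(n-2)u^{\dst-1}=0\ \text{ in }M,\qquad
\de_\nu u+\tfrac{n-2}2\e u=(n-2)Du^{\dsh-1}\ \text{ on }\de M .
\end{equation}
The flat problem on $\R^n_+$ with $\e=0$ is solved by the \emph{bubble}
\[
U=Q^{-\frac{n-2}2},\qquad Q(x)=|\tilde x|^2+(x_n+D)^2-1\asymp\langle x\rangle^2,
\]
by its tangential translates, and by its dilates $U_\delta$, where $v_\delta:=\delta^{-\frac{n-2}2}v(\cdot/\delta)$.

Let $\dot H^1$ be the completion of $C_c^\infty(\overline{\R^n_+})$ for the norm $\|v\|=\|\nabla v\|_{L^2}$. We often use Hardy's inequality $\|v/|x|\|_{L^2}\lesssim\|v\|$. The linearization at $U$ is given by the operator $L=-\Delta+n(n+2)Q^{-2}$ and the form
\[
q(v,v')=\int_{\R^n_+}\big(\nabla v\cdot\nabla v'+n(n+2)Q^{-2}vv'\big)-nD\int_{\de\R^n_+}Q^{-1}vv',\qquad q(v)=q(v,v).
\]
Differentiating the family of bubbles gives $n$ independent elements of the kernel of $q$:
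\[
z_a=\de_aU\quad(1\le a\le n-1),\qquad z_n=\tfrac{n-2}2U+x\cdot\nabla U .
\]

\begin{theorem}\label{nondeg}
The two terms of order zero in $q$ are compact forms on $\dot H^1$, and:
\begin{itemize}
\item[(i)] the kernel of $q$ is spanned by $z_1,\dots,z_n$;
\item[(ii)] $q(v)\ge0$ whenever $v$ has zero average under the action of $O(n-1)$ on $\tilde x$.
\end{itemize}
\end{theorem}

\begin{proof}
The inversion $x\mapsto(x+De_n)/|x+De_n|^2$ takes $4Q^{-2}|dx|^2$ to the Poincar\'e metric of the unit ball. It takes $\R^n_+$ to the Euclidean ball $B$ with diameter $[0,e_n/D]$, which is a hyperbolic ball of radius $T$, with $\coth T=D$. Writing $v=Uw$ and integrating by parts, we get
\[
q(v)=\int_{\R^n_+}\big(Q^{2-n}|\nabla w|^2+4nQ^{-n}w^2\big)-2D\int_{\de\R^n_+}Q^{1-n}w^2
=2^{2-n}\Big[\int_B(|\nabla w|^2+nw^2)-D\int_{\de B}w^2\Big],
\]
the last integrals being hyperbolic. By this identity and Hardy's inequality, and since a point has zero capacity, $v\mapsto w$ is an isomorphism of $\dot H^1$ onto $H^1(B)$. The terms of order zero become multiples of $\int_Bw^2$ and $\int_{\de B}w^2$, so they are compact.

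Expand $w$ in spherical harmonics about the centre of $B$. On a harmonic of degree $\ell$ with radial profile $y(t)$ the bracket becomes
\[
q_\ell(y)=\int_0^T\Big(y'^2+ny^2+\frac{\ell(\ell+n-2)}{\sinh^2t}y^2\Big)\sinh^{n-1}t\,dt-D\,y(T)^2\sinh^{n-1}T .
\]
The function $\sinh t$ solves the equation and the boundary condition associated with $q_1$. Hence
\[
q_1(y)=\int_0^T\big|(y/\sinh t)'\big|^2\sinh^{n+1}t\,dt .
\]
So $q_1\ge0$ has a one-dimensional kernel, and $q_\ell(y)>q_1(y)\ge0$ if $\ell\ge2$ and $y\neq0$. An element of the kernel of $q_0$ is a smooth radial solution of $\Delta w=nw$, hence a multiple of $\cosh t$. It vanishes because $\tanh T\ne D$. Thus the kernel of $q$ has dimension $n$, which proves (i). The group $O(n-1)$ preserves $U$ and acts on $B$ by isometries. So in (ii) the function $w$ has no component of degree $0$, and $q(v)\ge0$.
\end{proof}

\section{The building block}\label{secblock}

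\subsection{The correction and the sign of the energy}
For a symmetric trace-free matrix $A$ of order $n-1$, and for large $R$, put
\[
P=A_{ij}x_ix_j,\qquad f_A=2x_nA_{ij}\de_{ij}U=2n(n-2)\,x_nP\,Q^{-\frac{n+2}2},
\]
\[
\mathfrak a(R)=\frac1{n-1}\int_{B_R^+}\Big(x_n^2|\nabla_{\tilde x}U|^2-\frac{n-2}8U^2\Big),\qquad
\lambda(R)=\begin{cases}1&\text{if }n\ge5,\\ \ln R&\text{if }n=4.\end{cases}
\]
We shall see that $f_A$ is the leading error of a bubble placed at a point where $\pi=A$, and that $\mathfrak a(R)\|A\|^2$ is the leading geometric term in its energy.

\begin{proposition}\label{corr}
There is $V_A\in\dot H^1$, with $\|V_A\|^2\lesssim\lambda(R)\|A\|^2$, such that
\begin{equation}\label{VA}
q(V_A,v)=\int_{B_R^+}f_Av\qquad\text{for all }v\in\dot H^1 .
\end{equation}
Moreover there is a number $\mathfrak b(R)\asymp\lambda(R)$, independent of $A$, such that
\begin{equation}\label{bR}
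\mathfrak a(R)\|A\|^2-\frac12\int_{B_R^+}f_AV_A=-\mathfrak b(R)\|A\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} The polynomial $P$ is even and has zero mean on spheres, so $\int_{B_R^+}f_Az_a=0$ for all $a$. By Theorem \ref{nondeg} and the Fredholm alternative, \eqref{VA} has a unique solution orthogonal to the $z_a$. By Hardy's inequality,
\[
\|V_A\|^2\lesssim\int_{B_R^+}\langle x\rangle^2f_A^2\lesssim\|A\|^2\int_{B_R^+}\langle x\rangle^{4-2n}\lesssim\lambda(R)\|A\|^2 .
\]

\emph{Symmetry.} By uniqueness, $A\mapsto V_A$ is linear and $O(n-1)$-equivariant. So the left side of \eqref{bR} is an invariant quadratic form in $A$, that is, a symmetric quadratic form in the eigenvalues of $A$. Since $\tr A=0$, it is a multiple of $\|A\|^2$. This defines $\mathfrak b(R)$, and the bounds above give $\mathfrak b(R)\lesssim\lambda(R)$.

The $O(n-1)$-average of $A$ is zero, hence so is that of $V_A$. Let $\|A\|=1$ and $\Phi(v)=\frac12q(v)-\int_{B_R^+}f_Av$. If $v$ has zero average, then $\Phi(v)-\Phi(V_A)=\frac12q(v-V_A)\ge0$ by Theorem \ref{nondeg}(ii). Since $\Phi(V_A)=-\frac12\int_{B_R^+}f_AV_A$, we obtain
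\begin{equation}\label{test}
-\mathfrak b(R)\le\mathfrak a(R)+\Phi(v)\qquad\text{for every $v$ with zero average.}
\end{equation}

\emph{Sign.} Integrals are now over $B_R^+$, and $\simeq$ means equality up to $O(R^{4-n})$. All integrands below are $O(\langle x\rangle^{4-2n})$, so this error absorbs both the effect of the cut-off $\chi_R=\chi(2\,\cdot/R)$ and the boundary terms on $|x|=R$. Integrating by parts, first in $x_n$ and then in $\tilde x$, we find
\begin{gather*}
\int U^2\simeq2(n-2)\int x_n(x_n+D)Q^{1-n},\qquad
\int x_n^2|\nabla_{\tilde x}U|^2\simeq\frac{(n-2)^2}2\int x_n^2Q^{1-n},\\
\int x_n^lP^2Q^{-n-1}\simeq\frac1{2n(n-1)}\int x_n^lQ^{1-n}\qquad(l=1,2).
\end{gather*}
The last formula uses $A_{ij}\de_{ij}Q^{1-n}=4n(n-1)PQ^{-n-1}$ and $A_{ij}\de_{ij}P=2$. With $m_l=\frac{(n-2)^2}{8(n-1)}\int x_n^lQ^{1-n}$, the first two formulas give $\mathfrak a(R)\simeq2m_2-2Dm_1$.

For any smooth $h$, direct differentiation gives
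\begin{equation}\label{Lid}
L(hQ^{-\frac n2})=Q^{-\frac{n+2}2}\big(-Q\Delta h+2n(x+De_n)\cdot\nabla h-2nh\big).
\end{equation}
Hence $v_0=\frac{n-2}2x_nPQ^{-n/2}$, which vanishes on $\de\R^n_+$, satisfies
\begin{equation}\label{Lv0}
Lv_0=f_A+n(n-2)D\,PQ^{-\frac{n+2}2}.
\end{equation}
It follows that
\[
\Phi(\chi_Rv_0)\simeq\frac12\int(Lv_0-2f_A)v_0=\frac{n(n-2)^2}4\int x_n(D-2x_n)P^2Q^{-n-1}\simeq Dm_1-2m_2 ,
\]
and therefore
\[
\mathfrak a(R)+\Phi(\chi_Rv_0)\simeq-Dm_1 .
\]
As $R\to\infty$, $m_1$ has a finite positive limit. For $n\ge5$ the proof is complete, by \eqref{test}.

For $n=4$ we have shown that $\mathfrak a(R)+\Phi(\chi_Rv_0)=O(1)$. We now exploit the normal derivative $\de_\nu v_0=-PQ^{-2}$. Let $v_1=PQ^{-3/2}$. Then $q(\chi_Rv_1)\lesssim\ln R$, and $(Lv_0-f_A)v_1=O(\langle x\rangle^{-5})$ is integrable by \eqref{Lv0}. So, for $0<t<1$,
\[
\Phi\big(\chi_R(v_0+tv_1)\big)\le\Phi(\chi_Rv_0)-t\int_{\{|\tilde x|<R,\ x_4=0\}}P^2Q^{-\frac72}\,d\tilde x+Ct^2\ln R+C .
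\]
The integral is at least $c\ln R$ with $c>0$. Fixing $t$ small, \eqref{test} gives $\mathfrak b(R)\gtrsim\ln R$.
\end{proof}

\subsection{Coordinates and scales}
Fix a small closed geodesic ball $\Gamma\subset\de M$ centred at $p$, with $\|\pi\|>\|\pi(p)\|$ on $\Gamma\setminus\{p\}$, and a smooth orthonormal frame $e_1,\dots,e_{n-1}$ on $\Gamma$. The next lemma is the second order case of Marques' conformal Fermi coordinates \cite{M1}.

\begin{lemma}\label{coord}
There are positive functions $\Lambda_\xi$ on $M$, depending smoothly on $\xi\in\Gamma$, with $\Lambda_\xi(\xi)=1$ and the following properties. The metric $g_\xi=\Lambda_\xi^{4/(n-2)}g$ has minimal boundary. In its Fermi coordinates $\Psi_\xi:B^+_{5r_0}\to M$ centred at $\xi$, and with $\pi=\pi(\xi)$,
\begin{gather}
g_\xi^{nn}=1,\qquad g_\xi^{in}=0,\qquad\sqrt{|g_\xi|}=1+O(|x|^3),\qquad\mathcal S_{g_\xi}=-\|\pi\|^2+O(|x|),\notag\\
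g_\xi^{ij}=\delta_{ij}+2\pi_{ij}x_n+\tfrac13\bar R_{ikjl}x_kx_l+2\pi_{ij,k}x_kx_n+G_{ij}x_n^2+O(|x|^3),\label{gij}
\end{gather}
where $\bar R$ is the curvature tensor of the boundary and $\tr G=2\|\pi\|^2$.
\end{lemma}

\begin{proof}
For any metric with minimal boundary, the expansion in Fermi coordinates \cite{E1,M1} gives \eqref{gij} with $G_{ij}=R_{injn}+3\pi_{ik}\pi_{kj}$, and
\[
\sqrt{|g|}=1-\tfrac12(\|\pi\|^2+\Ric_{nn})x_n^2-\tfrac16\overline{\Ric}_{ij}x_ix_j+O(|x|^3).
\]
The Gauss equation reads $\mathcal S=\bar{\mathcal S}+2\Ric_{nn}+\|\pi\|^2$. So it suffices to arrange $\overline{\Ric}=0$ and $\Ric_{nn}=-\|\pi\|^2$ at $\xi$.

Take $g_\xi=e^{2\omega}g$, where $\omega$ is a radial cut-off times $\frac12(a_{ij}x_ix_j+bx_n^2)$ in the Fermi coordinates of $g$ at $\xi$. Since $\de_\nu\omega=0$, the boundary stays minimal, and $\pi(\xi)$ is unchanged. At $\xi$ the tensor $\overline{\Ric}$ changes by $-(n-3)a-(\tr a)I$, and $\Ric_{nn}$ changes by $-(n-1)b-\tr a$. The two conditions therefore determine $a$ and $b$ as smooth functions of $\xi$.
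\end{proof}

We shrink $\Gamma$ so that $\Gamma\subset\Psi_\xi(B_{r_0}^+)$ for all $\xi\in\Gamma$. With $\mu$ as in Theorem \ref{main}, set
\[
\zeta=\e\mu,\qquad N=\zeta^{-\frac1{n-2}},\qquad\rho=\mu N,\qquad R=\frac N{(\ln N)^2},\qquad R'=\frac N{\ln N}.
\]
Here $\zeta$ is the order of the variable part of the reduced energy, and $\rho$ is the distance at which two bubbles of scale $\mu$ have an interaction of that order. Explicitly, $\zeta=\e^2$ and $\rho=\e^{\frac{n-4}{n-2}}$ if $n\ge5$, while $\zeta=\mu^2|\ln\mu|$ and $\rho=|\ln\mu|^{-1/2}$ if $n=4$. In both cases
\begin{equation}\label{scales}
\rho\to0,\qquad\mu^{n-2}=\zeta\rho^{n-2},\qquad R\to\infty,\qquad R'/R\to\infty,\qquad\mu R'=o(\rho),\qquad\mu^2\lambda(R)\asymp\zeta .
\end{equation}
By Proposition \ref{corr}, the numbers
\begin{equation}\label{te}
\mathfrak c=\frac{n-2}4\int_{\de\R^n_+}U^2,\qquad\mathfrak b_\e=\frac{\mu^2\mathfrak b(R)}\zeta,\qquad t_\e=\frac{\mathfrak c}{2\mathfrak b_\e\|\pi(p)\|^2}
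\end{equation}
stay between two positive constants. Fix $C_0$ with $t_\e\in[2/C_0,C_0/2]$ for all small $\e$. From now on $\xi\in\Gamma$ and $\delta/\mu\in[1/C_0,C_0]$.

\subsection{The energy of the building block}
We give $H^1(M)$ the scalar product $\langle u,v\rangle=\int_M(\nabla u\cdot\nabla v+s_guv)$. The functional associated with \eqref{pbn} is
\begin{gather*}
J_\e(u)=\frac12\|u\|^2+\frac{(n-2)\e}4\int_{\de M}u^2-\N(u),\\
\N(u)=\frac{(n-2)D}{\dsh}\int_{\de M}(u^+)^\dsh-\frac{n(n-2)}\dst\int_M(u^+)^\dst .
\end{gather*}
Both exponents exceed $2$, so $J_\e$ is $C^2$ and $J_\e''$ is uniformly continuous on bounded sets, uniformly in $\e$. We identify $J_\e'(u)$ with an element of $H^1(M)$ and $J_\e''(u)$ with a self-adjoint operator. By conformal invariance, $u\mapsto\Lambda_\xi u$ carries the scalar product and the functional $\N$ of $g_\xi$ to those of $g$.

Define $\T=\T_{\delta,\xi}:\dot H^1\to H^1(M)$ and $\Rs=\Rs_{\delta,\xi}:H^1(M)\to\dot H^1$ by
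\[
\T v=\Lambda_\xi\cdot\big(\chi(\cdot/r_0)\,v_\delta\big)\circ\Psi_\xi^{-1},\qquad
(\Rs\phi)_\delta=\chi(\cdot/2r_0)\cdot(\phi/\Lambda_\xi)\circ\Psi_\xi .
\]
These operators are uniformly bounded. The \emph{building block} is
\begin{equation}\label{bb}
W_{\delta,\xi}=\T_{\delta,\xi}U .
\end{equation}
If $r_\xi=\mu+d(\cdot,\xi)$ and $w_\xi=\mu^{\frac{n-2}2}r_\xi^{2-n}$, then $|\nabla^lW_{\delta,\xi}|\lesssim r_\xi^{-l}w_\xi$ for $l\le2$. The following proposition is proved in Appendix \ref{appA}. In it, $\mathfrak E$ denotes the energy of $U$ for the flat problem with $\e=0$.

\begin{proposition}\label{one}
For $W=W_{\delta,\xi}$ and all $\phi\in H^1(M)$:
\begin{itemize}
\item[(i)] $J_\e(W)=\mathfrak E+\mathfrak c\,\e\delta+\mathfrak a(R)\|\pi(\xi)\|^2\delta^2+o(\zeta)$;
\item[(ii)] $J_\e'(W)\phi=-\delta\int_{B_R^+}f_{\pi(\xi)}\Rs\phi+o(\sqrt\zeta)\|\phi\|$;
\item[(iii)] $|J_\e'(W)\phi|\lesssim\int_Mr_\xi^{-1}w_\xi|\phi|+\e\int_{\de M}w_\xi|\phi|\lesssim\sqrt\zeta\,\|\phi\|$.
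\end{itemize}
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{The ansatz}
The parameters range over the compact set
\[
\Theta_\e=\big\{\theta=(\delta_i,\xi_i)_{i=1}^k:\ \delta_i/\mu\in[1/C_0,C_0],\ \xi_i\in\Gamma,\ d(\xi_i,\xi_j)\ge\rho\text{ for }i\ne j\big\}.
\]
A subscript $i$ refers to the pair $(\delta_i,\xi_i)$. We look for a solution $W+\phi$, where
\[
W=\sum_{i=1}^kW_i,\qquad\phi\in\K^\perp,\qquad\K=\operatorname{span}\{Z_{i,a}:=\T_iz_a:\ i\le k,\ a\le n\}.
\]
Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto $\K$ and $\K^\perp$. The interaction of the bubbles is measured by
\begin{equation}\label{I}
I(\theta)=\sum_{i<j}\delta_j^{\frac{n-2}2}W_i(\xi_j)\asymp\zeta\sum_{i<j}\Big(\frac\rho{d(\xi_i,\xi_j)}\Big)^{n-2}.
\end{equation}

\begin{lemma}\label{inter}
With $\mathfrak d=\frac{n-2}2|\mathbb S^{n-1}|$, we have
\[
\Big\|J_\e'(W)-\sum_iJ_\e'(W_i)\Big\|=o(\sqrt\zeta),\qquad J_\e(W)=\sum_iJ_\e(W_i)-\mathfrak d\,I(\theta)+o(\zeta).
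\]
\end{lemma}

The proof is in Appendix \ref{appB}. Together with Proposition \ref{one}(iii), the lemma gives $\|J_\e'(W)\|\lesssim\sqrt\zeta$.

\subsection{The remainder term}
Write $\mathcal L=J_\e''(W)$. Near each centre, $\mathcal L$ is modelled on $q$.

\begin{lemma}\label{local}
For all $\phi\in H^1(M)$, and uniformly for $v\in\dot H^1$ vanishing outside $B_{R'}^+$,
\begin{equation}\label{loc}
\langle\T_iv,\phi\rangle=\langle v,\Rs_i\phi\rangle+o(1)\|v\|\|\phi\|,\qquad
\langle\mathcal L\T_iv,\phi\rangle=q(v,\Rs_i\phi)+o(1)\|v\|\|\phi\| .
\end{equation}
The same holds for each fixed $v\in\dot H^1$.
\end{lemma}

\begin{proof}
Use conformal invariance and the chart $\Psi_i$. All integrals are over $B^+_{\delta_iR'}$ or its flat face, and $\delta_iR'=o(\rho)$. There the cut-offs equal $1$ and the metric is Euclidean up to $o(1)$. The terms containing the scalar curvature or $\e$ are $o(1)\|v\|\|\phi\|$ by the H\"older and Sobolev inequalities. On the same sets, for $j\ne i$, the $L^\dst$ and $L^\dsh$ norms of $W_j$ are
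\[
\lesssim\mu^{\frac{n-2}2}\rho^{2-n}(\mu R')^{\frac{n-2}2}\le\sqrt\zeta .
\]
So $W$ can be replaced by $W_i$ in the two potentials, and rescaling gives \eqref{loc}. The last assertion follows by density, as all the operators are uniformly bounded.
\end{proof}

The sets $\Psi_i(B^+_{\delta_iR'})$ are pairwise disjoint. Approximating the $z_a$ by compactly supported functions, we deduce from \eqref{loc} that
\begin{equation}\label{gram}
\langle Z_{i,a},Z_{j,b}\rangle=\begin{cases}\langle z_a,z_b\rangle+o(1)&\text{if }i=j,\\ o(1)&\text{if }i\ne j.\end{cases}
\end{equation}
In particular this Gram matrix is uniformly invertible. Since $q(z_a,\cdot)=0$, \eqref{loc} also gives
\begin{equation}\label{PiL}
\|\Pi\mathcal L\|=\|\mathcal L\Pi\|=o(1).
\end{equation}

\begin{proposition}\label{rem}
For small $\e$ and every $\theta\in\Theta_\e$, the equation $\Pi^\perp J_\e'(W+\phi)=0$ has a unique small solution $\phi=\phi_\theta\in\K^\perp$. It is $C^1$ in $\theta$, and $\|\phi_\theta\|\lesssim\sqrt\zeta$.
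\end{proposition}

\begin{proof}
We claim that $\|\Pi^\perp\mathcal L\phi\|\gtrsim\|\phi\|$ on $\K^\perp$. If not, along a sequence $\e\to0$ there are $\theta\in\Theta_\e$ and $\phi\in\K^\perp$ with $\|\phi\|=1$ and $\Pi^\perp\mathcal L\phi\to0$. By \eqref{PiL}, $\mathcal L\phi\to0$. Along a subsequence, $\Rs_i\phi\rightharpoonup v_i$ in $\dot H^1$. By \eqref{loc}, $v_i$ lies in the kernel of $q$ and is orthogonal to all the $z_a$, so $v_i=0$. The compactness in Theorem \ref{nondeg} now gives
\[
\int_{\de M}W^{\dsh-2}\phi^2\lesssim\sum_i\int_{\de\R^n_+}Q^{-1}(\Rs_i\phi)^2\to0 .
\]
This is the only negative term in $\langle\mathcal L\phi,\phi\rangle$. Hence $\langle\mathcal L\phi,\phi\rangle\ge1-o(1)$, a contradiction.

The self-adjoint operator $\Pi^\perp\mathcal L|_{\K^\perp}$ thus has a uniformly bounded inverse. Since $J_\e''$ is uniformly continuous, the contraction principle gives a unique solution in a ball of fixed small radius, with $\|\phi_\theta\|\lesssim\|J_\e'(W)\|$. The implicit function theorem, applied to $(\theta,\phi)\mapsto\Pi^\perp J_\e'(W+\phi)+\Pi\phi$, gives the $C^1$ dependence.
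\end{proof}

\subsection{The reduced problem}
The \emph{reduced energy} is $F_\e(\theta)=J_\e(W+\phi_\theta)$.

\begin{proposition}\label{red}
For small $\e$ the following hold.
\begin{itemize}
\item[(i)] If $\theta$ is an interior critical point of $F_\e$, then $J_\e'(W+\phi_\theta)=0$.
\item[(ii)] Uniformly on $\Theta_\e$, with $t_i=\delta_i/\mu$,
\[
F_\e(\theta)=k\mathfrak E+\zeta\sum_{i=1}^k\big(\mathfrak c\,t_i-\mathfrak b_\e\|\pi(\xi_i)\|^2t_i^2\big)-\mathfrak d\,I(\theta)+o(\zeta).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\de_{i,n}=\delta_i\,\de/\de\delta_i$, and for $a<n$ let $\de_{i,a}$ be $\delta_i$ times the derivative in $\xi_i$ along $e_a$. If $v$ is one of $U,z_1,\dots,z_n$, the chain rule gives
\[
\de_{i,n}\T_iv=-\T_i\big(\tfrac{n-2}2v+x\cdot\nabla v\big),\qquad\de_{i,a}\T_iv=-\T_i(\de_av)+O(\mu)\quad\text{in }H^1(M).
\]
For the second formula, note that the derivative of $\Psi_\xi^{-1}$ in $\xi$ along $e_a$, read in the chart, is a smooth vector field equal to $-e_a+O(|x|)$, and that $|x|\nabla^2v\in L^2$. Thus, for multi-indices $\alpha,\beta$ of the form $(i,a)$, we have $\de_\beta W=-Z_\beta+o(1)$ and $\|\de_\beta Z_\alpha\|\lesssim1$.

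Write $J_\e'(W+\phi_\theta)=\sum_\alpha c_\alpha Z_\alpha$. Differentiating $\langle Z_\alpha,\phi_\theta\rangle=0$, we obtain
\[
0=\de_\beta F_\e=\sum_\alpha c_\alpha\big(\langle Z_\alpha,\de_\beta W\rangle-\langle\de_\beta Z_\alpha,\phi_\theta\rangle\big)=-\sum_\alpha c_\alpha\big(\langle Z_\alpha,Z_\beta\rangle+o(1)\big).
\]
By \eqref{gram}, all the $c_\alpha$ vanish.

(ii) We first solve $\mathcal L\psi=-J_\e'(W)$ approximately. Let $f_i=f_{\pi(\xi_i)}$ and $V_i=V_{\pi(\xi_i)}$. Let $\eta$ equal $1$ for $|x|\le R$, equal $0$ for $|x|\ge R'$, and be affine in $\ln|x|$ in between. Then $|x||\nabla\eta|\le1/\ln(R'/R)\to0$. By Hardy's inequality, $\|\eta V_i\|\lesssim\|V_i\|$ and
\[
q(\eta V_i,v)-\int_{B_R^+}f_iv=q(\eta V_i,v)-q(V_i,\eta v)=\int_{\R^n_+}\nabla\eta\cdot(V_i\nabla v-v\nabla V_i)=o(1)\|V_i\|\|v\| .
\]
Put $\psi=\sum_i\delta_i\T_i(\eta V_i)$. By Proposition \ref{corr} and \eqref{scales}, $\delta_i\|V_i\|\lesssim\sqrt\zeta$, so $\|\psi\|\lesssim\sqrt\zeta$. The last display, Lemmas \ref{local} and \ref{inter}, and Proposition \ref{one}(ii) give
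\begin{equation}\label{psi}
\|J_\e'(W)+\mathcal L\psi\|=o(\sqrt\zeta).
\end{equation}

Let $\phi=\phi_\theta$. By Taylor's formula and \eqref{psi}, $J_\e'(W+\phi)=\mathcal L(\phi-\psi)+o(\sqrt\zeta)$. Hence $\Pi^\perp\mathcal L(\phi-\psi)=o(\sqrt\zeta)$, and \eqref{PiL} shows that $\mathcal L(\phi-\psi)=o(\sqrt\zeta)$. Therefore
\begin{align*}
F_\e(\theta)&=J_\e(W)-\langle\mathcal L\psi,\phi\rangle+\tfrac12\langle\mathcal L\phi,\phi\rangle+o(\zeta)\\
&=J_\e(W)-\tfrac12\langle\mathcal L\psi,\psi\rangle+\tfrac12\langle\mathcal L(\phi-\psi),\phi-\psi\rangle+o(\zeta)
=J_\e(W)+\tfrac12J_\e'(W)\psi+o(\zeta).
\end{align*}
The terms of $\psi$ have disjoint supports, and $\Rs_i\psi=\delta_iV_i$ on $B_R^+$. So Lemma \ref{inter} and Proposition \ref{one} yield
\[
F_\e(\theta)=k\mathfrak E+\sum_i\Big[\mathfrak c\,\e\delta_i+\delta_i^2\Big(\mathfrak a(R)\|\pi(\xi_i)\|^2-\frac12\int_{B_R^+}f_iV_i\Big)\Big]-\mathfrak d\,I(\theta)+o(\zeta).
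\]
We conclude by \eqref{bR} and \eqref{te}.
\end{proof}

\subsection{End of the proof}
Completing the square in Proposition \ref{red}(ii), we get
\[
F_\e(\theta)=C_\e-\zeta\big(\mathcal P_\e(\theta)+o(1)\big),
\]
where $C_\e$ does not depend on $\theta$ and
\[
\mathcal P_\e(\theta)=\mathfrak b_\e\|\pi(p)\|^2\sum_i(t_i-t_\e)^2+\mathfrak b_\e\sum_it_i^2\big(\|\pi(\xi_i)\|^2-\|\pi(p)\|^2\big)+\mathfrak d\,\frac{I(\theta)}\zeta .
\]
All three terms are nonnegative. By \eqref{I}, they all tend to $0$ if $t_i=t_\e$ and the $\xi_i$ are consecutive points, spaced by $\sqrt\rho$, on a geodesic of $\de M$ starting at $p$. Hence $\mathcal P_\e(\theta_\e)\to0$ if $\theta_\e$ is a maximum point of $F_\e$ on $\Theta_\e$. At $\theta_\e$ we therefore have
\[
t_i-t_\e\to0,\qquad\xi_i\to p,\qquad d(\xi_i,\xi_j)/\rho\to\infty\quad(i\ne j).
\]
So $\theta_\e$ is an interior point of $\Theta_\e$ for all small $\e$, and $u_\e=W+\phi_{\theta_\e}$ is a critical point of $J_\e$ by Proposition \ref{red}(i).

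Testing the equation with the negative part of $u_\e$ shows that $u_\e\ge0$, and $u_\e\not\equiv0$ because $\phi_{\theta_\e}\to0$. By the regularity theorem of \cite{C}, the strong maximum principle and Hopf's lemma, $u_\e$ is a smooth positive solution of \eqref{pbn}. Since $\rho/\mu\to\infty$, Theorem \ref{main} holds with $p_\e^j=\xi_j$. \qed

\begin{remark}
The peaks are true local maxima. The rescalings $\delta_j^{(n-2)/2}u_\e(\Psi_j(\delta_jx))$ converge to $U$ in $H^1_{\rm loc}(\overline{\R^n_+})$, hence locally in both critical Lebesgue spaces. Moser iteration and Schauder estimates upgrade this to convergence in $C^1_{\rm loc}(\overline{\R^n_+})$. Now $U$ has a strict maximum at $0$ and $\de_nU<0$. So $u_\e$ has a local maximum, of height comparable to $\mu^{-(n-2)/2}$, at a boundary point within $o(\mu)$ of $p_\e^j$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{one}}\label{appA}

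We work in the chart $\Psi_\xi$ with the metric $g_\xi$. There $W$ becomes $u=\chi(\cdot/r_0)U_\delta$, and we may take $r=\mu+|x|$ and $w=\mu^{\frac{n-2}2}r^{2-n}$. Integrals are over $B^+_{2r_0}$ or its flat face. Integration in polar coordinates gives
\begin{equation}\label{ints}
\int w^2\lesssim\zeta,\qquad\int_{|x|>\delta R}w^2=o(\zeta),\qquad\int r\,w^2=o(\zeta),\qquad\int_{x_n=0}w^2\lesssim\mu .
\end{equation}
For $n=4$ the second estimate uses $|\ln(\mu R)|=o(|\ln\mu|)$. The third follows from the first two, because $\delta R\to0$.

\emph{Proof of {\rm(i)}.} The flat energy of $u$ is $\mathfrak E+O(\mu^{n-2})=\mathfrak E+o(\zeta)$. The term containing $\e$ equals $\mathfrak c\,\e\delta(1+o(1))$. The remainders in Lemma \ref{coord} contribute
\[
O\Big(\int r\,w^2+\int_{x_n=0}|x|^3w^{\dsh}\Big)=o(\zeta)+O(\mu^3|\ln\mu|)=o(\zeta).
\]
Since $u$ is radial in $\tilde x$, the product $\de_iu\,\de_ju$ is $x_ix_j$ times a function radial in $\tilde x$. So the terms of \eqref{gij} containing $\pi_{ij}$, $\bar R_{ikjl}$ and $\pi_{ij,k}$ contribute nothing, respectively because $\tr\pi=0$, by antisymmetry, and by oddness. For the same reason $G$ can be replaced by $\frac{\tr G}{n-1}I$. This term and the scalar curvature leave
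\[
\frac{\|\pi\|^2}{n-1}\int\Big(x_n^2|\nabla_{\tilde x}u|^2-\frac{n-2}8u^2\Big)=\mathfrak a(R)\|\pi\|^2\delta^2+o(\zeta),
\]
where we discarded $|x|>\delta R$ by \eqref{ints} and rescaled.

\emph{Proof of {\rm(ii)} and {\rm(iii)}.} By Lemma \ref{coord},
\[
\Delta_{g_\xi}u=\Delta u+2x_n\pi_{ij}\de_{ij}u+O\big(|x|^2|\nabla^2u|+|x||\nabla u|\big).
\]
Where the cut-off varies, $u$ and its first two derivatives are $O(w)$. On $x_n=0$ we have $\de_\nu=-\de_n$ and $\de_n\chi=0$. The equations for $U$ therefore give
\begin{align*}
-\Delta_{g_\xi}u+s_{g_\xi}u+n(n-2)u^{\dst-1}&=-2x_n\pi_{ij}\de_{ij}U_\delta+O(w),\\
\de_\nu u-(n-2)Du^{\dsh-1}&=O(\mu^{n/2})=O(\e w).
\end{align*}
With $\tilde\phi=(\phi/\Lambda_\xi)\circ\Psi_\xi$, integration by parts yields
\[
J_\e'(W)\phi=-\int2x_n\pi_{ij}\de_{ij}U_\delta\,\tilde\phi+O\Big(\int w|\tilde\phi|+\e\int_{x_n=0}w|\tilde\phi|\Big).
\]
Since $x_n\nabla^2U_\delta=O(w/r)$, this is the first inequality in (iii). Hardy's inequality gives $\int|h\tilde\phi|\lesssim\|rh\|_{L^2}\|\phi\|$ for every $h$. By \eqref{ints}, the main term is then $O(\sqrt\zeta)\|\phi\|$, and its part in $|x|>\delta R$ is $o(\sqrt\zeta)\|\phi\|$. The two errors are $o(\sqrt\zeta)\|\phi\|$ as well, since $\e\sqrt\mu=\sqrt{\e\zeta}$. This proves (iii), and rescaling the part in $|x|<\delta R$ gives (ii). \qed

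\section{Proof of Lemma \ref{inter}}\label{appB}

We treat the two terms of $\N$ together. Let $m=\dst$ with integrals over $M$, or $m=\dsh$ with integrals over $\de M$. In both cases the dimension of the domain is $\frac{n-2}2m$, so
\begin{equation}\label{wa}
\int w_i^a\lesssim\mu^{\frac{n-2}2(m-a)}\qquad\text{if }a>m/2 .
\end{equation}
Let $\Omega_i$ be the set of points whose nearest centre is $\xi_i$. On $\Omega_i$ we have $W_i\lesssim w_i$ and, for $j\ne i$,
\[
W_j\lesssim\sigma:=\min(w_i,\kappa),\qquad\kappa:=\mu^{\frac{n-2}2}\rho^{2-n}=\mu^{-\frac{n-2}2}\zeta .
\]
Fix $\gamma=1/n$, and note that $\gamma<\frac m2-1$. On $\Omega_i$, Taylor's formula about $W_i$ gives
\begin{align}
\Big|W^{m-1}-\sum_jW_j^{m-1}\Big|&\lesssim w_i^{m-2}\sigma\le w_i^{m-\frac32-\gamma}\kappa^{\frac12+\gamma},\label{T1}\\
\Big|W^m-\sum_jW_j^m-m\sum_{j\ne l}W_j^{m-1}W_l\Big|&\lesssim w_i^{m-2}\sigma^2+w_i\sigma^{m-1}\lesssim w_i^{m-1-\gamma}\kappa^{1+\gamma}.\label{T2}
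\end{align}
By \eqref{wa}, the right side of \eqref{T1} is $O(\zeta^{\frac12+\gamma})$ in $L^{m/(m-1)}$. With the Sobolev and trace inequalities, this proves the first assertion. Likewise the right side of \eqref{T2} is $O(\zeta^{1+\gamma})$ in $L^1$. Expanding the quadratic part of $J_\e$, we obtain
\[
J_\e(W)=\sum_iJ_\e(W_i)+\sum_{i<j}\big(J_\e'(W_i)W_j-\N'(W_j)W_i\big)+o(\zeta).
\]

On a compact manifold of dimension $\ell$, with $\alpha,\beta<\ell<\alpha+\beta$, one has Giraud's bound $\int d(\cdot,\xi)^{-\alpha}d(\cdot,\xi')^{-\beta}\lesssim d(\xi,\xi')^{\ell-\alpha-\beta}$; see \cite[Proposition 4.12]{Au}. By Proposition \ref{one}(iii), it gives
\[
|J_\e'(W_i)W_j|\lesssim\mu^{n-2}\Big(\int_Mr_i^{1-n}r_j^{2-n}+\int_{\de M}r_i^{2-n}r_j^{2-n}\Big)\lesssim\mu^{n-2}\rho^{3-n}=\rho\,\zeta=o(\zeta).
\]

It remains to evaluate $\N'(W_j)W_i$. On $\Omega_l$ with $l\ne j$ we have $W_j^{m-1}W_i\lesssim w_l\sigma^{m-1}$, which contributes $o(\zeta)$ as in \eqref{T2}. On $\Omega_j$ we rescale about $\xi_j$; the rescaled sets exhaust $\R^n_+$. There $\Rs_jW_i=O(\zeta)$. Moreover $|\nabla W_i|\lesssim\kappa/\rho$ on $\Omega_j$ and $\mu/\rho\to0$, so
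\[
\Rs_jW_i=\delta_j^{\frac{n-2}2}W_i(\xi_j)+o(\zeta)\quad\text{on bounded sets.}
\]
Since $U^{m-1}$ is integrable, dominated convergence gives
\[
\N'(W_j)W_i=\delta_j^{\frac{n-2}2}W_i(\xi_j)\Big((n-2)D\int_{\de\R^n_+}U^{\dsh-1}-n(n-2)\int_{\R^n_+}U^{\dst-1}\Big)+o(\zeta).
\]
The bracket equals $\int_{\de\R^n_+}\de_\nu U-\int_{\R^n_+}\Delta U$. By the divergence theorem this is the flux of $-\nabla U$ through the hemisphere at infinity, namely $\frac{n-2}2|\mathbb S^{n-1}|=\mathfrak d$. \qed

\end{document}
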